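# The limit experiment for a late changepoint in preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A preferential attachment graph is observed once, without arrival times. Its attachment parameter may have changed $\Delta$ steps before the final time $n$. The detection threshold is known to be of order $\sqrt n$. We solve the problem at that scale, for every out-degree and all parameter values, by proving that the likelihood ratio of the unlabeled graph is locally asymptotically normal. This gives the exact optimal power and a polynomial-time test attaining it, also when the pre-change parameter is unknown. Every test based on the degree sequence is strictly suboptimal, and the gain over the minimal-degree test can be arbitrarily large.

## 1. Results

Fix $m\ge1$ and $\delta_0,\delta_1>-m$. Start from vertices $0$ and $1$ joined by $m$ edges. Each vertex $t=2,\dots,n$ sends $m$ edges, one after another, to earlier vertices chosen with probability proportional to current degree plus $\delta$. Under $P=P_n$ we have $\delta=\delta_0$ throughout. Under $Q_{n,\Delta}$ the last $\Delta$ vertices use $\delta_1$. Only the undirected, unlabeled final graph $G_n$ is observed.

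**Previous work.** Bet, Bogerd, Castro and van der Hofstad [1] showed that counting vertices of degree $m$ detects the change when $\Delta=cn^\gamma$ with $1/2<\gamma<1$. They conjectured that all tests are powerless for $\gamma<1/2$, and asked for a principled way to find more powerful statistics. Kaddouri, Naulet and Gassiat [2] ruled out consistent detection for $\Delta=o(n^{1/3})$ and $\delta_0>0$. Du, Gong and Xu [3] proved the conjecture: the total variation distance tends to zero if $\Delta=o(\sqrt n)$.

To my knowledge [3] is the best previous result. It leaves open whether consistent detection is possible at $\Delta=c\sqrt n$ for large $c$, what the best test is, and whether anything beyond degrees helps. We answer these questions.

**Notation.** Put $a=m+\delta_0$, $b=m+a$, $N=n+1$ and $k_u=\deg u-m$. Under $P$, the $i$-th edge of $t$ chooses $u$ with probability $(a+k_u)/T_{t,i}$, where $T_{t,i}=bt-2m+i-1$. Let $k_{t,i}$ be the value of $k$ at the chosen vertex just before this edge is added, and let $x_t=(b/(a+k_{t,i}))_{i\le m}$. With $e_j$ the elementary symmetric polynomials, define $Z_n\in\mathbb R^m$ by
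$$Z_{n,j}=\sqrt n\,\Big(E_P[e_j(x_n)\mid G_n]-\tbinom mj\Big),\qquad 1\le j\le m .$$
The conditional expectation is a uniform average over the arrival orders compatible with $G_n$ (Section 3.1). Set
$$\theta=\frac{\delta_1-\delta_0}{2m+\delta_1},\qquad h=\big(\theta^j(1-\theta)^{m-j}\big)_{1\le j\le m}.$$

**Theorem 1.** There is a positive definite matrix $\Sigma=\Sigma(m,\delta_0)$ such that $Z_n\Rightarrow\mathcal N(0,\Sigma)$ under $P$. For every $\delta_1$, if $\Delta/\sqrt n\to c\in[0,\infty)$, the likelihood ratio of the unlabeled graph satisfies
$$\log\frac{dQ_{n,\Delta}}{dP_n}(G_n)=c\,h\cdot Z_n-\tfrac12c^2I+o_P(1),\qquad I=h^{\mathsf T}\Sigma h .$$

In the remaining statements $\delta_1\ne\delta_0$ and $\Delta/\sqrt n\to c>0$. Let $\Phi$ be the normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$, for $0<\alpha<1$.

**Corollary 2.**

(a) The two laws of $G_n$ are mutually contiguous, and their total variation distance tends to $2\Phi(c\sqrt I/2)-1$.

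(b) The largest limiting power at asymptotic level $\alpha$ is $\Phi(c\sqrt I-z_\alpha)$. It is attained for all $c$ by rejecting when $h\cdot Z_n$ is large. This test can be implemented in randomized polynomial time.

(c) For $m=1$ the limit experiment depends on $(c,\delta_1)$ only through $c\theta$. For $m\ge2$, distinct pairs $(c,\delta_1)$ have distinct limits.

(d) If $\tau\to\infty$, $\tau'-\tau\sim c\sqrt\tau$ and $n\ge\tau'$ is arbitrary, the laws of $G_n$ with changepoints $\tau$ and $\tau'$ are mutually contiguous.

By [1], the one-sided minimal-degree test has limiting power $\Phi(c\sqrt{I_{\min}}-z_\alpha)$, where
$$I_{\min}=\Big(1-\frac{p(\delta_0)}{p(\delta_1)}\Big)^2\,\frac{(b+2ma)(b+ma)^2}{m^2a(1+a)b}.$$
Here $p(\delta_0)=b/(b+ma)$ is the limiting fraction of vertices of degree $m$.

**Theorem 3 (degrees are not enough).**

(a) There is $\varepsilon>0$ such that every test of asymptotic level $\alpha$ that uses only the degree sequence has limiting power at most $\Phi(c\sqrt I-z_\alpha)-\varepsilon$.

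(b) Fix $m\ge2$ and $\delta_1$. As $a\downarrow0$, we have $I/I_{\min}\ge \mathrm{const}\cdot a^{1-m}/\log(1/a)\to\infty$.

**Theorem 4 (unknown $\delta_0$).** Let $I_0$ be the Fisher information per vertex for $\delta_0$, and put $I_*=I-\theta^2b^2I_0$. Then $I_*>0$. A test with asymptotic level $\alpha$ under every null parameter $\delta_0+u/\sqrt n$ has limiting power at most $\Phi(c\sqrt{I_*}-z_\alpha)$. This is attained by substituting the maximum likelihood estimator of $\delta_0$ into $h\cdot Z_n$.

We identify $\Sigma$ as a limiting covariance and do not obtain a closed form. The tests can be calibrated by simulation.

**Method.** We first reveal which short time interval contains each vertex. The hidden order then factorizes over small clusters, an idea used for the last interval in [3]. A law of large numbers makes the log-likelihood quadratic in $c$, and normalization forces it to be Gaussian, in the spirit of Le Cam [4].

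The main step is to remove the revealed information without loss. We average alternately over two interlaced partitions of time. A monotonicity argument shows that, for any graph, this forgets the information at least as fast as the same averaging does for a single point of $(0,1]$.

## 2. Two lemmas on order polytopes

For a finite poset $V$, let $\mu_V$ be the uniform law on its order polytope
$$O(V)=\{\sigma\in(0,1]^V:\ \sigma_u\le\sigma_v\text{ whenever }u\prec v\}.$$
Under $\mu_V$ the ranking of the coordinates is a uniform linear extension. It is independent of the set of values, which is distributed as $|V|$ independent uniforms. Define
$$\rho_v(V)=|V|\,\mu_V(v\text{ is last})=\lim_{w\downarrow0}w^{-1}\mu_V(\sigma_v>1-w),$$
so that $\sum_v\rho_v(V)=|V|$.

We use the Holley–Preston inequality [5]. If probability densities on a cube satisfy $f(x\wedge y)g(x\vee y)\ge f(x)g(y)$, then $\int Ff\le\int Fg$ for bounded increasing $F$. Since $O(V)$ is a sublattice, increasing functions are positively correlated under $\mu_V$ (the FKG inequality). An increasing function on $O(V)$ extends to the cube by composing with $x\mapsto(\max_{u\preceq v}x_u)_v$. For earlier uses of FKG with linear extensions, see Shepp [6].

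Let $\psi$ be bounded and increasing on $(0,1]$. Call $F$ **$\psi$-dominated** if both functions $\Psi\pm F$ are increasing on $O(V)$, where $\Psi(\sigma)=\sum_v\psi(\sigma_v)$.

**Lemma 5.** Let $F$ be $\psi$-dominated.

(i) $|F(\sigma)-F(\sigma')|\le\sum_v|\psi(\sigma_v)-\psi(\sigma'_v)|$.

(ii) $\operatorname{Var}F\le|V|\operatorname{Var}\psi$, where the last variance is under Lebesgue measure.

(iii) Partition $(0,1]$ into intervals of positive length, and label each $v$ by the interval containing $\sigma_v$. Then $E[F\mid\text{labels}]$ is $\pi\psi$-dominated, where $\pi$ averages over each interval.

*Proof.* For (i), compare both points with $\sigma\wedge\sigma'$. For (ii), FKG gives $\operatorname{Cov}(\Psi+F,\Psi-F)\ge0$, and $\operatorname{Var}\Psi=|V|\operatorname{Var}\psi$.

For (iii), take order-preserving labelings $\lambda\le\lambda'$. If $x$ has labels $\lambda$ and $y$ has labels $\lambda'$, then $x\wedge y$ has labels $\lambda$ and $x\vee y$ has labels $\lambda'$. By Holley–Preston, conditioning on labels therefore preserves monotonicity. Given the labels, the set of values in each interval is distributed as a set of independent uniforms. Hence $E[\Psi\mid\text{labels}]=\sum_v\pi\psi(\sigma_v)$. Apply both facts to $\Psi\pm F$. ∎

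**Lemma 6.** Let $H\subset V$ be an up-set and $D=V\setminus H$. Then $\rho_v(V)\ge\rho_v(H)$ on $H$, and $\rho_v(V)\le\rho_v(D)$ on $D$. Consequently $\operatorname{exc}(H):=\sum_{v\in H}\rho_v(V)-|H|$ is nonnegative, and for any weights $\varphi_v$,
$$\Big|\sum_V\varphi_v\rho_v(V)-\sum_H\varphi_v\rho_v(H)-\sum_D\varphi_v\rho_v(D)\Big|\le2\|\varphi\|_\infty\operatorname{exc}(H),\tag{1}$$
$$\Big|\sum_V\varphi_v\rho_v(V)-\sum_H\varphi_v\rho_v(H)\Big|\le\|\varphi\|_\infty|D|.\tag{2}$$

*Proof.* The marginal of $\mu_V$ on $H$ has an increasing density with respect to $\mu_H$, proportional to the volume of compatible $\sigma_D$. Similarly, the marginal on $D$ has a decreasing density with respect to $\mu_D$. FKG gives the two inequalities. Both (1) and (2) follow because $\operatorname{exc}(H)=|D|-\sum_D\rho_v(V)$. ∎

## 3. The graph with hidden birth times

### 3.1 The posterior

Orient each edge from its younger end (the *child*) to its older end (the *parent*). Give the vertices independent uniform names, and let $\Gamma$ be the oriented graph on these names. It is a poset with parents below children. Its least element is the *root*, vertex $0$. Independently, let the birth times $\sigma$, in order of arrival, be the order statistics of $N$ uniforms on $(0,1]$.

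A history, meaning the sequence of all targets, has probability
$$\prod_u a(a+1)\cdots(a+k_u-1)\Big/\prod_{t,i}T_{t,i}.\tag{3}$$
This depends only on the final degrees. The number of ways to order the edges within each vertex depends only on edge multiplicities. So all compatible arrival orders are equally likely. Every linear extension of $\Gamma$ is such an order. Hence, **under $P$ and given $\Gamma$, the vector $\sigma$ has law $\mu_\Gamma$.**

### 3.2 A family of alternatives

Fix $\beta\in\mathbb R^m$ such that
$$R(x)=1+\sum_j\beta_j\big(e_j(x)-\tbinom mj\big)$$
is positive on $[0,b/a]^m$. All small $\beta$ qualify. So does $\beta=h$, for which $R(x)=\prod_i(1-\theta+\theta x_i)$.

The variable $\hat x_{t,i}=x_{t,i}T_{t,i}/(bt)$ has mean $1$ given all earlier edges, and $R$ is multi-affine with $R(1,\dots,1)=1$. So $R(\hat x_t)$ is a probability density for step $t$, which we call *rule $R$*. For $\beta=h$ it differs from attachment with parameter $\delta_1$ by $O(1/t)$ in total variation.

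Put $w=c/\sqrt n$ and call $v$ *late* if $\sigma_v>1-w$. Let $Q_c$ be the law under which late vertices use rule $R$. Its density with respect to $P=Q_0$ is
$$L_0=\prod_{t\ge2\text{ late}}R(\hat x_t).$$

Let $x_v^*$ be the vector that $v$ would have if it arrived last. Explicitly, a parent $u$ joined to $v$ by $d$ edges contributes the entries $b/(a+(k_u-i)^+)$ for $i=1,\dots,d$. Put $r_v=R(x_v^*)$, with $r_v=1$ at the root, and $\varphi_v=r_v-1$. These weights depend only on $\Gamma$. Define
$$\Lambda=\sum_v\varphi_v\rho_v(\Gamma)=N\,E_P[R(x_n)-1\mid\Gamma].$$

### 3.3 Slabs and clusters

Fix $q<1$ close to $1$. Let $\mathcal P_1$ and $\mathcal P_2$ be the partitions of $(0,1]$ with cut points $q^2,q^4,\dots$ and $q,q^3,\dots$ respectively. Their intervals are *slabs*. The *top slab* is $(q^2,1]$, of length $\eta=1-q^2$. Let $\mathcal G_i$ be generated by $\Gamma$ and the $\mathcal P_i$-labels.

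A *cluster* is a connected component of the graph induced on the vertices in one slab. Write $C(v)$ for the cluster of $v$. Under $P$ and given $\mathcal G_i$, the times in different clusters are independent, and those in $C$ have law $\mu_C$ rescaled to the slab.

Let $o$ be a uniform vertex. Constants in $\lesssim$ may depend on $m,\delta_0,R,q$.

**Lemma 7.** If $q$ is close enough to $1$, the following hold under $Q_c$, uniformly in $c$. For both partitions, $E|C(o)|^4=O(1)$. With probability tending to one, clusters in the top slab have at most $\log^2n$ vertices, and directed paths have at most $n^{1/4}$ vertices.

*Proof.* Call a slab *low* if it lies below $n^{-7/8}$, and put $\epsilon=q^{-2}-1$. By Chernoff's bound, the following hold with probability $1-O(n^{-10})$. The low slabs contain at most $2n^{1/8}$ vertices in total. Each of the $O(\log n)$ other slabs contains at most $2\epsilon s$ vertices, where $s\ge n^{1/8}/2$ is the number of vertices below it. Condition on such times.

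Use the copying description of $P$, as in [3]. Each edge independently picks either an earlier vertex, with weight $a$, or an earlier non-initial edge, with weight $1$. In the second case it copies that edge's target.

Link $v$ to $v'$ if an edge of $v$ picks $v'$ or an edge sent by $v'$. If an edge has both ends in a slab, its whole chain of copies lies in that slab. So each cluster lies in a component of the links within its slab.

In a slab that is not low, any $j$ specified links are present with probability at most $(A/s)^j$, with $A$ independent of $q$. This also holds under $Q_c$, because $R$ is bounded. By Cayley's formula, the probability that $|C(v)|\ge j$ is at most
$$\frac{(2\epsilon s)^{j-1}}{(j-1)!}\,j^{j-2}(A/s)^{j-1}\le e\,(2eA\epsilon)^{j-1}.$$
Choose $2eA\epsilon\le1/2$. The low slabs contribute $O(n^{5/8}/n)$ to the fourth moment. A directed path meets each slab within a single cluster. All claims follow. ∎

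### 3.4 Local averages

We use the local limit theorem of Garavaglia, Hazra, van der Hofstad and Ray [7, model (D)]. Under $P$, the graph with vertex $t$ marked by $t/n$ converges locally in probability to the Pólya point tree. This tree is locally finite, and its marks are almost surely distinct and have atomless laws.

The *$r$-type* of $o$ is its oriented ball $B_r(o)$, together with both sets of labels and the relative orders of the times and of the names. By the cited theorem and Glivenko–Cantelli, the type frequencies converge in probability to a deterministic probability distribution.

For any vertex set $A$,
$$\#\{v:\ |B_{2r}(v)|\le M,\ B_r(v)\cap A\ne\emptyset\}\le M|A|.\tag{4}$$
Under the natural coupling of $P$ and $Q_c$, only edges of late vertices differ. By (4), the type frequencies have the same limits under $Q_c$, uniformly for bounded $c$. By (4) and Lemma 7, the total size of the clusters meeting $B_r(o)$ is tight.

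Call a sequence of variables $Y_n(o)$ **local** if, for each $\varepsilon>0$, there is a fixed function $f$ of some $r$-type with $\limsup_nP(|Y_n-f|>\varepsilon)<\varepsilon$. We need two facts.

**(L1)** If $Y_n$ is local and uniformly integrable, its average over vertices converges in $L^1$ to a constant. Indeed, $Y_n$ can be approximated in $L^1$ by bounded functions of types.

**(L2)** A bounded local variable remains local after conditioning on $\mathcal G_i$ and $o$. The same holds if we also condition on the other partition's labels in all clusters whose least name is at most that of $C(o)$. Indeed, conditioning contracts $L^1$, and the conditional mean of a function of the $r$-type is determined by the clusters meeting $B_r(o)$.

Define
$$F_1=\eta^{-1}\sum_{v\in\text{top slab}}\varphi_v\rho_v(C(v))=\lim_{y\downarrow0}E_P\Big[y^{-1}\sum_v\varphi_v1\{\sigma_v>1-y\}\,\Big|\,\mathcal G_1\Big].\tag{5}$$
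Then $E_P[F_1\mid\Gamma]=\Lambda$. The summands of $F_1$ are local and $\lesssim|C(v)|$. Applying (L1), with general weights in place of $\varphi$, gives a third fact.

**(L3)** For bounded, local, $\Gamma$-measurable weights $f_v$, the quantity $n^{-1}\sum_vf_v\rho_v(\Gamma)$ converges in $L^1(P)$ to a constant.

### 3.5 The orientation does not matter

Call an orientation of $G_n$ *admissible* if it is acyclic and every vertex has out-degree $m$, except one root of out-degree $0$.

**Lemma 8.** With $P$-probability tending to one, all admissible orientations give the same value of $\Lambda$ up to $O(n^{1/4})$. Hence $\beta\cdot Z_n=\Lambda/\sqrt n+o_P(1)$.

*Proof.* Let $\Gamma$ have root $u$, and let $\Gamma'$ be admissible with root $u'$. Let $D$ consist of $u'$ and its ancestors in $\Gamma$. It spans $m(|D|-1)$ edges, which is also its total out-degree in $\Gamma'$. So $D$ is a down-set in both orientations. They agree outside $D$, because the edges on which they disagree there form an Eulerian subgraph, and a nonempty one contains a directed cycle.

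Suppose $u\ne u'$. Within $D$, every vertex other than $u,u'$ has a child in $\Gamma$, so has degree above $m$. A $\Gamma'$-maximal vertex of $D$ has degree $m$ within $D$ and is not $u'$, so it is $u$. Thus $u$ is adjacent in $D$ only to the second oldest vertex of $D$. Deleting $u$ and repeating shows that $D$ is a directed path.

Now apply (2) to both orientations and use Lemma 7. The last claim follows from $\beta\cdot Z_n=(\sqrt n/N)E_P[\Lambda\mid G_n]$. ∎

## 4. The likelihood ratio with slabs revealed

**Lemma 9.** Let $X_n\ge0$ have mean $1$, and let $Y_n\ge0$ converge in law to a variable of mean $1$. If $(Y_n-X_n)^+\to0$ in probability, then
$$\lim_{M\to\infty}\limsup_nE|X_n-Y_n\wedge M|=0.$$

*Proof.* We have $E|X_n-Y_n\wedge M|=1-E[Y_n\wedge M]+2E(Y_n\wedge M-X_n)^+$. ∎

Write $X_n\approx Y_n$ for this conclusion. It implies that $X_n-Y_n\to0$ in probability and that $X_n$ is uniformly integrable.

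Put $L_1=E_P[L_0\mid\mathcal G_1]$ and $S_1=F_1/\sqrt n$.

**Proposition 10.** There is $s_1\ge0$ such that, under $P$, we have $S_1\Rightarrow\mathcal N(0,s_1)$ and $L_1\approx\exp(cS_1-c^2s_1/2)$. The same holds if $w=c_n/\sqrt n$ with $c_n\to c\ge0$.

*Proof.* We will use countably many $\mathcal G_1$-measurable vertex averages, none involving $c$. Their summands are determined by nearby clusters and degrees, and are uniformly integrable by Lemma 7. By Section 3.4, each converges in $Q_c$-probability to a constant independent of $c$, uniformly for bounded $c$.

A diagonal argument gives events $A_n\in\mathcal G_1$, with $Q_c(A_n)\to1$ for every $c$, on which all these averages converge uniformly. We also require on $A_n$ that the top slab has at most $n/2$ vertices and clusters of size at most $\log^2n$. The conditional statements below hold uniformly on $A_n$.

*Step 1: the product part.* Let $\tilde L_0=\prod_{v\text{ late}}r_v$ and $\tilde L_1=E_P[\tilde L_0\mid\mathcal G_1]$. The number of late vertices in a top cluster $C$ is $\mathrm{Bin}(|C|,w/\eta)$, independently of the order within $C$. So $C$ contributes to $\tilde L_1$ the factor
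$$1+wa_C+w^2b_C+O(w^3|C|^3),\qquad |a_C|\lesssim|C|,\quad|b_C|\lesssim|C|^2,$$
where $\sum_Ca_C=F_1$. With $\kappa_1=\lim n^{-1}\sum_C(b_C-a_C^2/2)$, we obtain
$$\log\tilde L_1=cS_1+c^2\kappa_1+o(1).\tag{6}$$

Let $\tilde P$ be $P(\cdot\mid\mathcal G_1)$ reweighted by $\tilde L_0/\tilde L_1$. Clusters remain independent under $\tilde P$. For $j\le3$ distinct vertices,
$$\tilde P(v_1,\dots,v_j\text{ are late})\lesssim\prod_iw|C(v_i)|.\tag{7}$$

*Step 2: late vertices with a common parent.* Let $\Xi=L_0/\tilde L_0$. Let $B$ be the number of late vertices and $\ell_u$ the number of late children of $u$. Put
$$\Theta_K=\sum_{u:\,k_u>K}\ell_u(\ell_u-1)/k_u.$$
For late $v$, the vectors $x_v$ and $x_v^*$ differ, up to order, only because later vertices attach to parents of $v$. If $j$ such edges go to $u$, the corresponding entries differ by $\lesssim j/k_u$. Since $\log R$ is Lipschitz, $|\log\Xi|\lesssim\Theta_0+B/n$.

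Under $Q_c$, a late edge hits a given vertex with current value $k$ with probability $\lesssim(1+k)/n$. Summing over pairs of late edges gives $E_{Q_c}[\Theta_0\mid B]\lesssim B^2/n$ when $B\le n/2$. So **$\log\Xi$ is tight under $Q_c$.**

We next find its limit under $\tilde P$. Fix $K$, and consider ordered pairs $g=(v,v')$ of distinct top-slab vertices having a common parent with $k\le K$. Put $J_g=1\{1-w<\sigma_v<\sigma_{v'}\}$. Let $\zeta_g$ be the change in $\log r_v$ when the edges of $v'$ are left out of the degrees. The $\zeta_g$ are uniformly bounded.

Each vertex lies in $O(K)$ pairs. By (7), with $\tilde P$-probability tending to one no vertex lies in two pairs with $J_g=1$. In that case
$$\Big|\log\Xi-\sum_g\zeta_gJ_g\Big|\lesssim\Theta_K+B/n.\tag{8}$$

The expansion in Step 1 gives $\tilde EJ_g=w^2q_g+O(w^3\log^{O(1)}n)$. Here $q_g\lesssim|C(v)||C(v')|$ is determined by the two clusters and their weights. By convergence of moments, the measures $n^{-1}\sum_gq_g\delta_{\zeta_g}$ converge to a deterministic finite measure $\nu_K$.

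Call two pairs neighbors if they meet a common cluster. The Chen–Stein theorem [8, Theorem 2] bounds the total variation distance between $(J_g)$ and independent Poisson variables of the same means by a constant times
$$\sum_{g\sim g'}\tilde EJ_g\,\tilde EJ_{g'}+\sum_{g\sim g',\,g\ne g'}\tilde E[J_gJ_{g'}].$$
Two distinct pairs are either mutually exclusive or involve at least three vertices. So (7) makes this bound $O(nw^3\log^{O(1)}n)=o(1)$. Thus $\sum_g\zeta_gJ_g$ converges to the compound Poisson law with intensity $c^2\nu_K$.

A vertex $u$ has at most $k_u$ children in the top slab. By (7) and Cauchy–Schwarz,
$$\tilde E\,\Theta_K\lesssim\frac{c^2}n\sum_v|C(v)|^2\,1\{v\text{ has a parent with }k>K\}.$$
The limit of this average tends to $0$ as $K\to\infty$. Also $\tilde EB=O(\sqrt n)$.

Since $|\zeta_g|\lesssim\sum1/k_u$, summed over common parents, the same calculation bounds $\int|\zeta|\,d\nu_K$ uniformly in $K$. So the $\nu_K$ increase to a measure $\nu$ with bounded support and $\int|\zeta|\,d\nu<\infty$. By (8), under $\tilde P$ the variable $\log\Xi$ converges in law to the sum $X_c$ of the points of a Poisson process of intensity $c^2\nu$. In particular
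$$Ee^{X_c}=e^{c^2\kappa_2},\qquad\kappa_2=\int(e^\zeta-1)\,d\nu.$$

*Step 3: normalization.* Put $s_1=-2(\kappa_1+\kappa_2)$. For continuity points $M$ of the law of $|X_c|$, Steps 1 and 2 give, on $A_n$,
$$E_P\big[L_0;\,|\log\Xi|\le M\,\big|\,\mathcal G_1\big]=e^{cS_1+c^2\kappa_1}\big(E[e^{X_c};|X_c|\le M]+o(1)\big).\tag{9}$$
The integral of the left side over $A_n$ is $Q_c(A_n,\,|\log\Xi|\le M)$. This tends to $1$ as $n\to\infty$ and then $M\to\infty$. Hence
$$E_P[e^{cS_1};A_n]\to e^{c^2s_1/2}\qquad\text{for every }c\ge0.$$
Log-convexity gives $s_1\ge0$. After tilting by $e^{S_1}$, the moment generating functions converge near zero, so the tilted laws converge to $\mathcal N(s_1,s_1)$. Undoing the tilt gives vague convergence to $\mathcal N(0,s_1)$. This is weak convergence, since the limit has mass one.

Finally, (9) gives $L_1\ge(1-o(1))e^{cS_1-c^2s_1/2}$ on $A_n$, so Lemma 9 applies. For $c_n\to c$, (9) holds with $c_nS_1$ in place of $cS_1$, and the conclusion is the same. ∎

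## 5. Forgetting the slabs

Extend $\mathcal P_k$ and $\mathcal G_k$ to all $k\ge1$ with period two. Working under $P$, define
$$L_{k+1}=E[L_k\mid\mathcal G_{k+1}],\qquad F_{k+1}=E[F_k\mid\mathcal G_{k+1}],\qquad S_k=F_k/\sqrt n.$$
Then $E[F_k\mid\Gamma]=\Lambda$ for every $k$. Likewise $E[L_k\mid G_n]$ is always the likelihood ratio $L$ of $G_n$ under $Q_c$.

By (5) and Lemma 5(iii), $F_1$ is $\psi_1$-dominated, where $\psi_1=\|R-1\|_\infty\,\eta^{-1}1_{(q^2,1]}$. Inductively, $F_k$ is $\psi_k$-dominated, where $\psi_k$ is the average of $\psi_{k-1}$ over the slabs of $\mathcal P_k$.

A function constant on the slabs of both partitions is constant. So von Neumann's theorem on alternating projections gives $\operatorname{Var}\psi_k\to0$. By Lemma 5(ii),
$$\sup_nE\big(S_k-\Lambda/\sqrt n\big)^2\le2\operatorname{Var}\psi_k\longrightarrow0\qquad(k\to\infty).\tag{10}$$

It remains to show that each averaging step preserves the Gaussian form. We use a martingale with locally determined increments, as in Penrose and Yukich [9].

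**Lemma 11.** For each $k$ there is a constant $v_k\ge0$ such that the conditional law of $S_k-S_{k+1}$ given $\mathcal G_{k+1}$ converges in probability to $\mathcal N(0,v_k)$.

*Proof.* We first prove a claim by induction on $k$.

*Claim.* Suppose new $\mathcal P_k$-labels $\lambda$ are prescribed on $B_r(o)$ as a function of the $r$-type. Let $\partial_\lambda F_k$ be the resulting change in $F_k$, or $0$ if the new labeling is not order-preserving. Then $\partial_\lambda F_k$ is local.

By Lemma 5(i), this change is bounded on each fixed type. For $k=1$, it involves only the clusters meeting $B_{r+1}(o)$ and their weights, so the claim holds.

For the inductive step, modify the $\mathcal P_{k+1}$-labels on $B_r(o)$. Let $D$ be the union of the original clusters meeting $B_{r+1}(o)$. It is also a union of clusters for the new labels. Under both labelings, the times outside $D$ have the same conditional law and are independent of those in $D$. So the change in $F_{k+1}$ equals
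$$\sum_\lambda p(\lambda)\,E[\partial_\lambda F_k\mid\mathcal G_{k+1},o],$$
where $p$ is the law of the $\mathcal P_k$-labels of $D$ under the new labeling. Outside an event of arbitrarily small probability, $D$ lies in a ball of fixed radius having one of finitely many types. On each of these the sum is finite, and it is local by induction and (L2). This proves the claim.

Now condition on $\mathcal G_{k+1}$, and reveal the $\mathcal P_k$-labels one cluster at a time, in order of least name. This writes $F_k-F_{k+1}=\sum_Cd_C$ as a sum of martingale differences, with $|d_C|\lesssim|C|$ by Lemma 5(i). Moreover
$$d_{C(o)}=-\sum_\lambda p(\lambda)\,E[\partial_\lambda F_k\mid\mathcal H],$$
where $p$ is now the conditional law of the labels of $C(o)$, and $\mathcal H$ is the information just after they are revealed. So $d_{C(o)}$ is local, by the claim and (L2). By (L1) and Lemma 7,
$$\frac1n\sum_Cd_C^2=\frac1n\sum_v\frac{d_{C(v)}^2}{|C(v)|}\to v_k\ \text{ in probability},\qquad \frac1nE\max_Cd_C^2\to0.$$
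These two conditions imply the martingale central limit theorem [10]. By Markov's inequality they also hold conditionally on $\mathcal G_{k+1}$, on events of probability tending to one. ∎

**Proof of Theorem 1, apart from positive definiteness.** Put $s_{k+1}=s_k-v_k$. We show by induction that
$$S_k\Rightarrow\mathcal N(0,s_k),\qquad L_k\approx Y_k:=e^{cS_k-c^2s_k/2}.$$
The case $k=1$ is Proposition 10. Lemma 11 gives
$$Ee^{itS_k}=e^{-t^2v_k/2}\,Ee^{itS_{k+1}}+o(1),$$
which proves the first statement for $k+1$. It also shows that $E[Y_k\wedge M\mid\mathcal G_{k+1}]-Y_{k+1}\to0$ in probability, as $n\to\infty$ and then $M\to\infty$. Since conditioning contracts $L^1$, we get $L_{k+1}-Y_{k+1}\to0$ in probability. Lemma 9 completes the induction.

Let $s=\lim s_k$. By (10) and Lemma 8, $\beta\cdot Z_n\Rightarrow\mathcal N(0,s)$. The variable $Y=\exp(c\beta\cdot Z_n-c^2s/2)$ is a function of $G_n$, so Jensen's inequality gives
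$$E(Y\wedge M-L)^+\le E(Y\wedge M-L_k)^+.$$
By (10), the right side vanishes as $n\to\infty$ and then $k\to\infty$. Hence $L\approx Y$ by Lemma 9.

All small $\beta$ are allowed. The Cramér–Wold device therefore gives $Z_n\Rightarrow\mathcal N(0,\Sigma)$, with $s=\beta^{\mathsf T}\Sigma\beta$.

It remains to replace the binomial number of late vertices by a fixed number. Let $Q^R_{n,\Delta}$ be the law of $G_n$ when the last $\Delta$ steps use rule $R$. We claim that
$$\mathrm{TV}(Q^R_{n,\Delta},Q^R_{n,\Delta'})\to0\quad\text{if }\Delta,\Delta'\le n/2\text{ and }|\Delta-\Delta'|=o(\sqrt n).\tag{11}$$
Choose $b_n$ with $1+|\Delta-\Delta'|\ll b_n\ll\sqrt n$. Let $B$ and $B'$ be binomial, with $N-\Delta$ and $N-\Delta'$ trials and means $b_n$ and $b_n+\Delta-\Delta'$. Growth is a Markov kernel on unlabeled graphs. So the case $c_n\to0$ of Proposition 10 gives
$$\mathrm{TV}(Q^R_{n,\Delta},Q^R_{n,\Delta+B})\le\mathrm{TV}(P_{n-\Delta},Q^R_{n-\Delta,B})\to0,$$
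and likewise for $\Delta',B'$. The variables $\Delta+B$ and $\Delta'+B'$ have equal means and asymptotically equal, diverging variances. Their total variation distance tends to zero by the de Moivre–Laplace local limit theorem. This proves (11).

Hence $Q^R_{n,\Delta}$ is within $o(1)$ of the law of $G_n$ under $Q_c$ when $\Delta/\sqrt n\to c$. For $\beta=h$ it is also within $O(\Delta/n)$ of $Q_{n,\Delta}$. This gives the expansion. Positive definiteness is proved in Section 6. ∎

**Proof of Corollary 2.** Part (a) and the power statement in (b) follow from Le Cam's lemmas and the Neyman–Pearson lemma.

To compute the test, find an admissible orientation by trying each root and repeatedly deleting other vertices of degree $m$. By Lemma 8, any such orientation will do. Uniform linear extensions can be sampled in expected polynomial time [11], and $n^2$ samples estimate $\Lambda/\sqrt n$ to within $o_P(1)$. Simulation under $P$ gives the critical value.

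For (c), the limit is parametrized by $ch$, and $h_2/h_1=\theta/(1-\theta)$ when $m\ge2$. For (d), apply (a) at time $\tau'$ and then grow both graphs by the same kernel. ∎

## 6. Degrees are not enough

The next argument follows the perturbative coupling idea of Chatterjee [12].

**Proposition 12.** Let $\beta\ne0$, $\varepsilon>0$ and $M<\infty$. There are laws $P'_n$, contiguous to $P_n$ and with the same law of the degree sequence, such that $\liminf P'_n(\beta\cdot Z_n>M)\ge1-\varepsilon$.

*Proof.* Rescale $\beta$ so that $R$ is positive, and let $j$ be the least index with $\beta_j\ne0$. Consider two oriented trees on $d=j+4$ vertices:
$$\text{A}:\ z\to p\to y,\ \ z'\to p'\to y;\qquad\quad\text{B}:\ z\to p\to p'\to y,\ \ z'\to y.$$
In both, $z$ has further parents $y_1,\dots,y_{j-1}$.

Fix a large $K$. A *gadget* is a copy of A or B in $\Gamma$ that receives no other edges, and whose remaining $\ell=md-d+1$ out-edges go to distinct non-root vertices with $k=K+1$. Gadgets are components of the graph induced on $\{k\le2\}$, so they are disjoint.

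A *site* is a gadget in which $p'$ is older than $p$ and $z'$. For shape A with $j=1$, name the two branches so that this holds. *Flipping* a site exchanges the targets of the internal out-edges of $p$ and $z'$. This interchanges A and B, produces a valid history, and preserves all degrees and the set of sites. By (3), given the orbit of the history under flips, the shapes of the sites are independent fair bits.

*Step 1: the shapes have different values.* The value of a gadget $H$ is $\sum_H\varphi_v\rho_v(H)$. Only $z$ and $z'$ contribute. The constant term of $R-1$ contributes equally to both shapes, so we drop it. Up to $O(1/K)$, we then have $\varphi_z=\beta_j(b/a)^j$ in both shapes.

If $j=1$, then $\varphi_{z'}$ is $\beta_1b/a$ in A and $\beta_1b/(a+1)$ in B, again up to $O(1/K)$. So the values differ.

If $j\ge2$, then $\varphi_{z'}=O(1/K)$. Deleting $z$ leaves isomorphic posets, while deleting $z'$ leaves strictly fewer linear extensions in B than in A. So $z$ is more likely to be last in B, and again the values differ.

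Thus there is $\gamma>0$ such that, for large $K$, one shape (call it *high*) exceeds the other in value by at least $\gamma$.

*Step 2: the excess is small.* Let $J$ be the number of sites, and let $X=\sum_H\operatorname{exc}(H)$, summed over all gadgets. By (L1) and (L3), $J/n\to\kappa_K$ and $X/n\to\xi_K$ in $L^1$. We show that $\kappa_K>0$ for large $K$ and that $\xi_K/\kappa_K\to0$.

The fraction of vertices with $k=K$ converges to a constant $f_K$ of order $K^{-3-\delta_0/m}$ (see [1]). For $\epsilon\le1/2$, let $f_{K,\epsilon}$ be the upper limit of $n^{-1}E\#\{u>\epsilon n:k_u=K\}$. Each edge multiplies the expected $s$-th rising factorial of $a+k_u$ by $1+s/T_{t,i}$. So all moments of $k_u$ are bounded uniformly over $u>\epsilon n$. Therefore $f_{K,\epsilon}/f_K\to0$ as $K\to\infty$.

Fix a shape and the positions of its internal edges among the out-edges. A history with a marked gadget of this kind is specified by three things:

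- a history with $d$ fewer vertices;
- $\ell$ distinct non-root parents in it, each with $k=K$;
- compatible arrival ranks for the gadget's vertices.

By (3), its probability is that of the shorter history times a factor $\omega_n$. This factor is the same for both shapes and is of order $n^{-md}$. Put $\Omega_n=\omega_nN^dn^\ell$, which is of order $n$.

By the definition of $\rho$,
$$EX=E\sum_H\big(N\,1\{H\text{ contains the last vertex}\}-d\big).$$
Let $\mathsf v$ be the volume of the shape's order polytope. At most $d\,\mathsf vN^{d-1}$ rank assignments use the last rank. If all $\ell$ parents have rank at most $\epsilon n$, at least $((1-\epsilon)^d-o(1))\mathsf vN^d$ assignments are compatible, and a fixed positive fraction of these give sites. So, with constants independent of $K$ and $\epsilon$,
$$EX\lesssim\Omega_n\big(\epsilon f_K^\ell+f_{K,\epsilon}f_K^{\ell-1}+o(1)\big),\qquad EJ\gtrsim\Omega_n\big((f_K-f_{K,\epsilon})^\ell-o(1)\big).$$
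The second bound uses Jensen's inequality. Let $n\to\infty$, then $K\to\infty$, then $\epsilon\to0$.

*Step 3: the perturbation.* Flip each site that is not high, independently with probability $\pi=\lambda/\sqrt n$. Let $P'$ be the law of the new history. Given the orbit, its density has second moment $(1+\pi^2)^J\le e^{\lambda^2}$. So $P'$ is contiguous to $P$, and $X/n\to\xi_K$ in $P'$-probability too.

There are $(\lambda\kappa_K/2+o_P(1))\sqrt n$ flips. Given either the old or the new history, each site was flipped with probability at most $\pi$. By Markov's inequality, with probability at least $1-\varepsilon/2-o(1)$, the flipped sites have total excess at most $(4\lambda\xi_K/\varepsilon+o(1))\sqrt n$ in each of the two graphs.

Apply (1) in both graphs to the union of the flipped sites. The complementary poset and its weights are the same in both. On the event just described, the new value $\Lambda'$ therefore satisfies
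$$\frac{\Lambda'-\Lambda}{\sqrt n}\ge\lambda\Big(\frac{\gamma\kappa_K}2-\frac{16\|R-1\|_\infty\,\xi_K}{\varepsilon}\Big)-o_P(1).$$
Choose $K$ so that the bracket is positive, and then take $\lambda$ large. Since $\Lambda/\sqrt n$ is tight under $P$, and Lemma 8 holds under $P'$ by contiguity, the result follows. ∎

**Positive definiteness.** If $\beta\ne0$ and $\beta^{\mathsf T}\Sigma\beta=0$, then $\beta\cdot Z_n\to0$ under $P$ and under every contiguous sequence. This contradicts Proposition 12 and completes the proof of Theorem 1. ∎

**Proof of Theorem 3(a).** Suppose the claim fails. A diagonal argument gives degree-based tests $\chi_n$, of asymptotic level $\alpha$, that attain the optimal power along a subsequence. Let $\chi_n^*=1\{h\cdot Z_n>z_\alpha\sqrt I\}$ and $t=\exp(cz_\alpha\sqrt I-c^2I/2)$. With $L$ the likelihood ratio,
$$\limsup E_P[(\chi_n^*-\chi_n)(L-t)]\le0.$$
By Theorem 1, the integrand equals $|\chi_n^*-\chi_n|\,|L-t|$ up to an error vanishing in $L^1$. The limit law of $L$ is continuous, so $\chi_n-\chi_n^*\to0$ in $P$-probability. The same then holds under the laws $P'$ of Proposition 12.

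But $E_{P'}\chi_n=E_P\chi_n\le\alpha+o(1)$, while $E_{P'}\chi_n^*$ can be made arbitrarily close to $1$. This is a contradiction. ∎

**Proof of Theorem 3(b).** Let $a\le1/2$. Constants now depend only on $m$ and $\delta_1$, and $n$ is large given $a$.

A *star* is a vertex of degree $m$ together with $m$ distinct neighbors of degree $m+1$. Stars are disjoint. Let $W_t$ be their number at time $t$, and put $\tau=n-\Delta$. A vertex creates a star only if all its edges hit vertices with $k=0$. Under $P$ this has probability at most $\prod_i(at/T_{t,i})$. So $EW_\tau\lesssim a^mn$.

In the copying description, resampling the choice of an edge $e$ moves a set of edges from one vertex $u$ to another vertex $u'$. This destroys at most two stars. It destroys none unless $e$ is a star edge or $u'$ is a star vertex. If $e$ is sent at time $t\ge3$, the latter event has conditional probability $\lesssim\min(1,W_\tau/t)$. The one-sided Efron–Stein inequality and Jensen's inequality give
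$$\operatorname{Var}W_\tau\lesssim1+E[W_\tau\log(en/W_\tau)]\lesssim na^m\log(1/a).$$

Under $P$, we have $E(W_n-W_\tau)^+\lesssim a^m\Delta$. Under $Q_{n,\Delta}$, each of the last $\Delta$ vertices creates a star with conditional probability tending to
$$\Big(\frac{(m+\delta_1)\,p(\delta_0)}{2m+\delta_1}\Big)^m\ge\kappa>0,$$
where $\kappa$ is independent of $a$ because $p(\delta_0)\ge1/2$. Each of their edges destroys at most one star, and does so with probability $\lesssim(W_\tau+\Delta)/n$. So $O(a^m\Delta)$ stars are destroyed in expectation.

Reject when $W_n>EW_\tau+\kappa\Delta/2$, and take $c^2=Aa^m\log(1/a)$ for a large constant $A$. By Chebyshev's and Markov's inequalities, the two error probabilities sum to at most $1/2$ for small $a$. Corollary 2(a) then forces $c^2I\ge1$. Since $I_{\min}\lesssim1/a$, the result follows. ∎

## 7. Proof of Theorem 4

Let $\ell_t(u)$ be the log-likelihood ratio of $\delta_0+u/\sqrt n$ against $\delta_0$ for the history up to time $t$. By (3), $\ell_n(u)$ is a function of the degree sequence. Let $\hat\delta$ be the maximum likelihood estimator over a compact interval containing $\delta_0$ in its interior.

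The results of Gao and van der Vaart [13] give, under $P$ and locally uniformly in $u$,
$$\ell_n(u)=uU_n-\tfrac12u^2I_0+o_P(1),\qquad\sqrt n(\hat\delta-\delta_0)=U_n/I_0+o_P(1).$$
Here
$$U_n=n^{-1/2}\sum_{t,i}\Big(\frac1{a+k_{t,i}}-\frac t{T_{t,i}}\Big)\Rightarrow\mathcal N(0,I_0),\qquad I_0=\frac m{b^2}\lim_t\operatorname{Var}(x_{t,1}).$$

Write $Q=Q_{n,\Delta}$, and let $Q^u$ be the same law with pre-change parameter $\delta_0+u/\sqrt n$. On histories, $dQ^u/dQ=e^{\ell_\tau(u)}$. So $Q^u$ is contiguous to $Q$.

Under $Q$, each post-change summand of $U_n$ has conditional mean $\theta bI_0/m+o_Q(1)$. This is because the edge has density $1+\theta(x_{t,i}-1)+O(1/n)$. Hence the bounded variable $\ell_n(u)-\ell_\tau(u)$ tends to $uc\theta bI_0$ in $Q$-probability. Conditioning on $G_n$ and using Theorem 1 gives
$$\log\frac{dQ^u}{dP}(G_n)=uU_n+c\,h\cdot Z_n-\tfrac12\big(u^2I_0+2uc\,\theta bI_0+c^2I\big)+o_P(1).$$
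By contiguity, every limit of this likelihood ratio has mean one, for all $u$ and all $c\ge0$. Therefore $(U_n,h\cdot Z_n)$ is asymptotically jointly Gaussian, with covariance $\theta bI_0$.

So $Z_n^*=h\cdot Z_n-\theta bU_n$ has limiting variance $I_*$ and is asymptotically independent of $U_n$. If $I_*$ were zero, a test based on $U_n$ would be optimal, contradicting Theorem 3(a). The Neyman–Pearson lemma, applied to $Q$ against the null with $u=c\theta b$, gives the stated power bound.

For attainment, the statistic computed with null parameter $\delta$ is $\sqrt n\,(E_P[R_\delta\mid G_n]-1)$, where
$$R_\delta=\prod_i\frac{(k_{n,i}+m+\delta_1)(2m+\delta)}{(k_{n,i}+m+\delta)(2m+\delta_1)}.$$
The posterior does not depend on $\delta$, and $\partial_\delta^2R_\delta$ is bounded near $\delta_0$. At $\delta_0$ we have $\partial_\delta R_\delta=-R_\delta\sum_i(x_{n,i}-1)/b$. Its mean tends to $-\theta bI_0$ by the calculation above. By (L3), its conditional mean given $G_n$ has the same limit.

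A Taylor expansion now shows that the statistic at $\hat\delta$ equals $Z_n^*+o_P(1)$. By Le Cam's third lemma, its limit is $\mathcal N(0,I_*)$ under every local null and $\mathcal N(cI_*,I_*)$ under $Q$. Simulating the same statistic under the null with parameter $\hat\delta$ therefore gives a valid critical value, and the resulting test attains the bound. ∎
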